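\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Quantum products of invariant subvarieties]{On the quantum product of torus-invariant subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the minimal degrees in the equivariant quantum product of any number of torus-invariant subvarieties of a flag variety $G/P$. They are determined by the orders of vanishing of the extremal Pl\"ucker coordinates along the subvarieties. Here $G$ may be any Kac--Moody group, and $P$ any parabolic subgroup of finite type. The case of two opposite Schubert varieties, with $G$ semisimple, is the theorem of Fulton and Woodward.
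\end{abstract}

\maketitle

\section{Introduction}

Many subvarieties of the Grassmannian $\Gr(k,n)$ are preserved by the diagonal torus $T$. Among them are the Schubert varieties for each ordering of the coordinates, the Richardson and positroid varieties, and the closures of $T$-orbits. Each such variety $\Omega$ has a class $[\Omega]$ in the equivariant quantum cohomology ring. It also has a matroid: the rank of a subset $I$ of $\{1,\ldots,n\}$ is the rank of the columns indexed by $I$, in a $k$ by $n$ matrix representing a general point of $\Omega$. We will see that a product $[\Omega_1]\star\cdots\star[\Omega_r]$ is never zero, and that the smallest exponent of $q$ in it is
\begin{equation}\label{eq:grass}
\min_{|I|=k}\ \sum_{j=1}^r \bigl(k-\rk_j(I)\bigr),
\end{equation}
where $\rk_j$ is the rank function of $\Omega_j$. For $r=2$ this is $k$ minus the largest size of a set that is independent in both matroids.

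For two opposite Schubert varieties, the same powers of $q$ occur in the equivariant and in the ordinary quantum product, and the smallest was found by Fulton and Woodward \cite{FW}. Their theorem applies to every $G/P$ with $G$ semisimple. It identifies the minimal degrees in the product with the minimal degrees of chains of $T$-invariant curves joining the two varieties. Our purpose is to remove three restrictions from this theorem: that there be two factors, that they be Schubert varieties, and that $G$ be finite dimensional.

The answer is as follows. There is a variable $q_\beta$ for each simple root $\beta$ outside the Levi subgroup of $P$. For each such $\beta$, and each $T$-fixed point $w$, there is an extremal Pl\"ucker coordinate $p_{w,\beta}$. Let $\mu_w(\Omega)$ be the vector of orders of vanishing of the $p_{w,\beta}$ along $\Omega$. Quantum multiplication by $[\Omega]$ has one eigenvalue $\chi_w([\Omega])$ for each $w$, which is a power series in the $q_\beta$. We prove that
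\begin{equation}\label{eq:eigen}
\chi_w([\Omega]) \,=\, q^{\mu_w(\Omega)}\cdot(\text{an invertible power series}).
\end{equation}
It follows that the minimal degrees in $[\Omega_1]\star\cdots\star[\Omega_r]$ are exactly the minimal elements among the sums
$$
\mu_w(\Omega_1)+\cdots+\mu_w(\Omega_r),
$$
as $w$ varies. These sums can also be described by chains of curves. For two opposite Schubert varieties there is a least sum, and it is given by the orders of vanishing along just one of them (Theorem \ref{thm:two}).

In general there can be several minimal degrees. On the variety of complete flags in $\C^3$, take the four divisors defined by $p_2$, $p_3$, $p_{12}$, and $p_{13}$. The six fixed points give the sums $(1,0)$, $(0,1)$, and $(1,1)$, each twice, so $q_1$ and $q_2$ are both minimal. In this example they survive in the ordinary quantum product, which is
$$
\sigma_{s_1}\star\sigma_{s_1}\star\sigma_{s_2}\star\sigma_{s_2}
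= q_1\,\sigma_{s_1s_2}+q_2\,\sigma_{s_2s_1}+2\,q_1q_2 .
$$

Much has been learned since \cite{FW} about products of two Schubert classes, for $G$ semisimple. The minimal degree was shown to be unique by Postnikov \cite{Po2} for $G/B$, and by Buch, Chung, Li, and Mihalcea \cite{BCLM} for all $G/P$ and also in quantum $K$-theory. These are the results closest to ours. Formulas for this degree in classical types are given in \cite{SW}, \cite{Sh}, and \cite{GGG}, and the geometry of the lowest term is studied in \cite{GGG} and \cite{HY}. All the degrees that occur were found for Grassmannians in \cite{Po1}, and for cominuscule varieties in \cite{BCMP}. For affine flag manifolds, Braverman \cite{Bra} defined a $J$-function by localization. Mare and Mihalcea \cite{MM} constructed nonequivariant quantum Chevalley operators for them, which commute modulo the monomial in the $q$'s given by the imaginary coroot.

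We should stress that our results concern the equivariant product. Apart from the case of two opposite Schubert varieties, they give only lower bounds for the degrees in the ordinary product. For example, any five Pl\"ucker divisors in $\Gr(2,4)$ share a fixed point, although their ordinary cup product is zero. An exact nonequivariant answer for three factors would decide which classical Schubert structure constants vanish, and we do not obtain one.

The proof of \eqref{eq:eigen} has two parts. First, a germ of a curve through a point of $\Omega$ can be replaced by a rational curve that leaves the big cell around $w$ only at that point, with the same orders of contact. This accounts for the exponent $\mu_w(\Omega)$. The construction is a factorization of loops in a unipotent group, of the kind familiar from spaces of based maps \cite{FM}. Second, one must show that these curves contribute something nonzero. When $G$ is infinite dimensional their moduli spaces are not complete, and Gromov--Witten invariants are rational functions, defined by localization. The mere existence of a curve then no longer implies nonvanishing, and we need the positivity lemma of \S2. From \cite{FW} we take the device of adding many marked points. The use of localized invariants and of their idempotents follows Givental \cite{Gi}, and a theorem of Graham \cite{Gr} lets us pass from Schubert varieties to all invariant subvarieties.

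\section{Localization}

Chow groups will have rational coefficients. Let $T$ be a torus, and let $K$ be the fraction field of $A_T^*(\text{point})$. We identify a character with the class of the origin in the corresponding representation. Suppose $T$ acts on a quasi-projective scheme $M$, with complete fixed locus $M^T$. The map $A^T_*(M^T)\to A^T_*(M)$ becomes an isomorphism when finitely many characters are inverted \cite{EG1}, so we have a map
$$
\textstyle\int \ :\ A^T_*(M)\otimes K\longrightarrow K .
$$
It commutes with proper push-forward, and with restriction to any cocharacter outside a finite union of hyperplanes. It is a sum of contributions from the components of $M^T$, each of which can be computed in any invariant neighborhood of that component.

Now take $T=\C^*$, and let $t$ be the standard character. For an irreducible closed invariant subvariety $S$ of dimension $r$, set
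$$
\vol(S)=t^r\textstyle\int[S],
$$
a rational number. A class is {\bf effective} if it is a nonnegative rational combination of classes of such subvarieties. A nonzero regular function on $S$ of weight $k$ has a divisor whose class is $kt[S]$. The next lemma is an analogue of Kleiman's theorem on nef divisors. It extends the positivity of equivariant multiplicities at attractive fixed points \cite{Bri}.

\begin{lemma}[Positivity]\label{lem:pos}
Suppose that each $S\subset M$ as above, of dimension $r>0$, either is complete or satisfies the following condition:
\begin{enumerate}
\item[$(*)$] there is a class $a$ in $A^{\C^*}_{r-1}(S)$ such that $a+kt[S]$ is effective for arbitrarily large $k$.
\end{enumerate}
Then $\vol(S)\geq0$ for all $S$. The inequality is strict if $\lim_{z\to0}z\cdot y$ exists for every $y$ in $S$, and $S$ has a generically finite equivariant morphism to a representation whose weights are positive.
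\end{lemma}

\begin{proof}
We use induction on $r$. A fixed point has volume $1$. If $S$ is complete and $r>0$, then $\int[S]$ lies in $A_r^{\C^*}(\text{point})=0$. If $(*)$ holds, then by induction $t^{r-1}\int a+k\vol(S)\geq0$ for arbitrarily large $k$, so $\vol(S)\geq0$.

For the second assertion, let $\C^*$ act on $M\times\Aff^1$, with weight one on the coordinate $z$ of $\Aff^1$. This space also satisfies the hypothesis, since $(*)$ holds with $a=0$ for any subvariety on which $z$ is not identically zero. Let $x_1,\ldots,x_N$ be the functions on $S$, of positive weights, that define the given morphism, and take a point $y$ that is isolated in its fiber. Choose irreducible subvarieties
$$
S=S_r\supset S_{r-1}\supset\cdots\supset S_0=\{y\},
$$
not necessarily invariant, where $S_{j-1}$ is a component of the zero set in $S_j$ of some function $x_i-x_i(y)$ that is not identically zero on $S_j$. Let $\widetilde S_j$ be the closure of $\C^*\cdot(S_j\times\{1\})$. If this $x_i$ has weight $k$, then $x_i-x_i(y)z^k$ is a nonzero function of weight $k$ on $\widetilde S_j$, and its divisor contains $\widetilde S_{j-1}$. By the first assertion, $k\vol(\widetilde S_j)\geq\vol(\widetilde S_{j-1})$. The curve $\widetilde S_0$ meets the locus $z=0$, because $\lim z\cdot y$ exists, so its volume is positive. Hence $\vol(S)=\vol(S\times\Aff^1)=\vol(\widetilde S_r)>0$.
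\end{proof}

\section{Invariant subvarieties of $G/P$}

Let $\g$ be the Kac--Moody algebra of a generalized Cartan matrix, as defined in \cite{Kac}. The matrix need not be symmetrizable. Write $R$ for the roots, $\Delta$ for the simple roots, $e_\gamma$ and $f_\gamma$ for the Chevalley generators, and $W$ for the Weyl group. Let $T$ be a torus whose Lie algebra is the Cartan subalgebra, and whose characters include the roots and fundamental weights $\omega_\gamma$. Let $G$ be the group generated by $T$ and the real root subgroups, with Borel subgroups $B$ and $B^-$. We refer to \cite{Ku} for the Bruhat and Birkhoff decompositions.

Fix a subset $\Delta_P$ of $\Delta$ whose Weyl group $W_P$ is \emph{finite}, and put $\Delta'=\Delta\smallsetminus\Delta_P$. We use the Bruhat order $\preceq$ and the length $\ell$ on $W/W_P$. Write $\g=\mathfrak{p}\oplus\mathfrak{u}$, where $\mathfrak{p}$ is the parabolic subalgebra and $\mathfrak{u}$ is a sum of negative root spaces. Grade $\mathfrak{u}$ by {\bf level}, which counts the generators $f_\beta$ with $\beta$ in $\Delta'$. The part of level one generates $\mathfrak{u}$. It is a direct sum of finite dimensional irreducible modules for the Levi subalgebra, whose highest weight vectors are these $f_\beta$. So there are only finitely many roots of each level, and the same holds for coroots.

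For $\beta$ in $\Delta'$, let $V_\beta$ be the irreducible module with highest weight $\omega_\beta$, and let $\widehat V_\beta$ be the product of its weight spaces. The scheme $\PP(\widehat V_\beta)$ is Proj of the symmetric algebra on the restricted dual of $V_\beta$. For $w$ in $W/W_P$, the weight spaces of weights $w\omega_\beta$ give a point $x(w)$ of $\prod\PP(\widehat V_\beta)$. The {\bf flag variety} $X$ is the closure of $G\cdot x(1)$ in this product. If $G$ is semisimple it is the usual $G/P$. In general it is the thick flag scheme of Kashiwara \cite{Kas}, in the projective form studied by Kato \cite{Kat}. Its coordinate rings are countably generated over $\C$, so closed sets are determined by their complex points.

Let $L_\beta$ be the hyperplane bundle of the factor $\PP(\widehat V_\beta)$. The bundle $L=\bigotimes L_\beta$ gives a closed embedding of $X$ in $\PP(\widehat V)$, where $V=\bigotimes V_\beta$. The {\bf depth} of a weight is the number of simple roots subtracted from the highest weight to obtain it. Let $X_k$ be the intersection of $X$ with the span of the weight spaces of $V$ of depth at most $k$. This is a projective scheme. A cocharacter $\tau$ is {\bf contracting} if it is negative on all simple roots. For such $\tau$, the limit of $\tau(z)x$ as $z\to0$ exists for every $x$ in $X$, and lies in some $X_k$.

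The {\bf Pl\"ucker coordinate} $p_{w,\beta}$ is the section of $L_\beta$ dual to the weight space of weight $w\omega_\beta$. Set $p_w=\prod_\beta p_{w,\beta}$, and let $O(w)$ be the open set where $p_w\neq0$. Let $N$ be the pro-unipotent group whose Lie algebra is the product of the negative root spaces, and $U$ the subgroup corresponding to $\mathfrak{u}$. The negative simple root subgroups generate a dense subgroup of $N$, so $N$ acts on $X$. It fixes the sections $p_{1,\beta}$. We recall the proof of the following facts; compare \cite[\S1]{Kat}.

\begin{lemma}\label{lem:charts}
\textup{(i)} The orbit map $wUw^{-1}\to O(w)$ is an isomorphism. So $O(w)$ is $T$-equivariantly the product of the root spaces of $w\mathfrak{u}$.

\textup{(ii)} We have $Nx(w)\subset O(w)\subset NBx(w)\subset\bigcup_{u\preceq w}Nx(u)$.

\textup{(iii)} The sets $O(w)$ cover $X$.
\end{lemma}

\begin{proof}
For (i) we may take $w=1$. The stabilizer of $x(1)$ in $\g$ is $\mathfrak{p}$. Indeed, suppose it contains a root vector $\xi$ of $\mathfrak{u}$, and choose the height of the root as close to zero as possible. Then all $[e_\gamma,\xi]$ lie in $\mathfrak{p}$. If $\xi$ has level one, this makes it a multiple of some $f_\beta$ with $\beta$ in $\Delta'$, which does not stabilize $x(1)$. Otherwise all $[e_\gamma,\xi]$ vanish, and $\xi=0$ by \cite[Lemma 1.5]{Kac}. The orbit map from $U$ to the affine space $\{p_1\neq0\}$ is therefore injective on the tangent space at the identity. Since the coordinate rings are positively graded, it is a closed embedding. By the Birkhoff decomposition, $G\cdot x(1)$ meets this affine space in $B^-x(1)$, which is dense in $Nx(1)=Ux(1)$. This proves (i).

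The first inclusion in (ii) holds because $N$ only adds terms of lower weight. The second comes from writing $wUw^{-1}$ as the product of its negative and positive parts. The third is the usual relation between Bruhat and Birkhoff cells.

By (ii), the union of the $O(w)$ is stable under $N$ and under the normalizer of $T$, and so under $G$. If its complement is not empty, it contains a $T$-fixed point, whose components are weight vectors. Take one of least total depth. Every $e_\gamma$ must kill these vectors, since otherwise the limit of the point under $\exp(ze_\gamma)$, as $z\to\infty$, would have smaller depth. So the point is $x(1)$, a contradiction.
\end{proof}

Thus the $x(w)$ are all the fixed points. The {\bf Schubert variety} $X(v)$ is the closure of $Bx(v)$; it is projective of dimension $\ell(v)$. The {\bf opposite Schubert variety} $Y(u)$ is the closure of $Nx(u)$. It has codimension $\ell(u)$, and is the union of the orbits $Nx(w)$ with $w\succeq u$.

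By an {\bf invariant subvariety} of $X$ we mean an irreducible closed $T$-stable subset that either lies in some $X_k$, or is defined in each $O(w)$ by finitely many equations. The $X(v)$ and $Y(u)$ and their translates by $W$ are examples. When $G$ is semisimple, every irreducible closed $T$-stable subset is allowed.

A {\bf degree} is a vector $d=(d_\beta)$ of nonnegative integers indexed by $\Delta'$. Degrees are compared componentwise. The degree of a map $\varphi$ from a complete curve to $X$ has components $\deg\varphi^*L_\beta$. All our stable maps have genus zero.

\begin{lemma}\label{lem:limit}
Let $\varphi$ be a stable map to $X$, and $\tau$ a contracting cocharacter. As $z\to0$, the maps $\tau(z)\varphi$ have a stable limit, whose image lies in some $X_k$.
\end{lemma}

\begin{proof}
The image of $\varphi$ spans a finite dimensional subspace of $\widehat V$. The weights of $\tau$ on $\widehat V$ are bounded below, and have finite multiplicities. Choose a basis $y_0,\ldots,y_s$ of this subspace whose terms of lowest $\tau$-weight are linearly independent, and let $k_0,\ldots,k_s$ be these weights. The vectors $z^{-k_i}\tau(z)y_i$ define a family of linear embeddings $j_z:\PP^s\to\PP(\widehat V)$, for all $z$ in $\Aff^1$. For $z\neq0$, the map $\tau(z)\varphi$ factors through $j_z$. After a base change, the resulting family of stable maps to $\PP^s$ extends over $z=0$. Composing with $j_z$ gives the required limit, which maps to $X$ because $X$ is closed.
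\end{proof}

\section{Chains and multiplicities}

Distinct elements $u$ and $v$ of $W/W_P$ are {\bf adjacent} if they have representatives with $\tilde v=\tilde us_\alpha$, for a positive real root $\alpha$. In this case $x(u)$ and $x(v)$ lie on an orbit of the subgroup $SL_2$ for the root $\tilde u\alpha$. This orbit is a projective line, and its degree $d(u,v)$ has components $\langle\omega_\beta,\alpha^\vee\rangle$. A {\bf chain} is a sequence $u_0,\ldots,u_s$, with $s\geq0$, in which consecutive terms are adjacent. Its degree is $\sum d(u_{i-1},u_i)$. We say that it joins two subsets of $X$ if one contains $x(u_0)$ and the other contains $x(u_s)$. Since there are finitely many coroots of each level, only finitely many chains of bounded degree start at a given element.

\begin{lemma}\label{lem:chain}
If the image of a stable map of degree $d$ meets two closed $T$-stable subsets of $X$, then they are joined by a chain of degree at most $d$.
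\end{lemma}

\begin{proof}
Add marked points that map to the two subsets. By Lemma \ref{lem:limit} we may assume that the map goes to the projective scheme $X_k$. By Borel's fixed point theorem, we may then assume it is fixed by $T$. Its nodes and marked points go to fixed points, and each component that is not contracted covers a complete invariant curve $C$. Let $x(w)$ be the limit of a general point of $C$ under a general contracting cocharacter, as $z\to\infty$. In the chart $O(w)$, only coordinates belonging to positive roots can be nonzero on $C$. The positive roots of $w\mathfrak{u}$ are real, so they have multiplicity one and no two are proportional. Hence $C$ is the closure of a coordinate axis, and is one of the lines described above. The components between the two marked points now give the chain.
\end{proof}

A Pl\"ucker coordinate is given in each chart by a polynomial in finitely many variables, so it has a multiplicity, or order of vanishing, at each point $x$. Define
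$$
\mu_w(x)=\bigl(\mult_x p_{w,\beta}\bigr)_{\beta\in\Delta'} .
$$
This is upper semicontinuous in $x$. For an invariant subvariety $\Omega$, let $\mu_w(\Omega)$ be its value at a general point of $\Omega$, which is its least value on $\Omega$. The function $\mu_1$ is constant on orbits of $N$. So $\mu_1(Y(u))=\mu_1(x(u))$, and this degree increases weakly with $u$.

\begin{lemma}\label{lem:curve}
For any $x$ in $X$ and $w$ in $W/W_P$, there is a morphism $\varphi:\PP^1\to X$ of degree $\mu_w(x)$, with $\varphi(0)=x$ and $\varphi(\PP^1\smallsetminus\{0\})\subset O(w)$.
\end{lemma}

\begin{proof}
We may assume $w=1$. Choose a chart $O(u)$ containing $x$, and a line $\psi(z)$ in this chart with $\psi(0)=x$. For a general line, each $p_{1,\beta}$ vanishes along $\psi$ at $z=0$ to order exactly $\mult_xp_{1,\beta}$. Over $\C((z))$ the point $\psi$ lies in $O(1)$, so $\psi=g\cdot x(1)$ with $g$ in $U(\C((z)))$. The group $U$ has a central series whose quotients are vector groups. Applying the decomposition $\C((z))=z\C[[z]]\oplus\C[z^{-1}]$ to these quotients in turn, we obtain
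$$
g=g_+g_-,\qquad g_+\in U(\C[[z]]),\quad g_+(0)=1,\quad g_-\in U(\C[z^{-1}]).
$$
Let $\varphi=g_-\cdot x(1)$, a morphism from $\PP^1\smallsetminus\{0\}$ to $O(1)$. Its expansion at $z=0$ is $g_+^{-1}\psi$, which is a $\C[[z]]$-point of $X$ centered at $x$. So the coordinates of $O(u)$ pull back to rational functions that are regular at $0$, as well as on the nonempty open set $\varphi^{-1}(O(u))$. Therefore $\varphi$ extends to $\PP^1$, with $\varphi(0)=x$. The section $\varphi^*p_{1,\beta}$ has no zeros away from $0$. Since $p_{1,\beta}$ is fixed by $U$, its order at $0$ is the same as along $\psi$.
\end{proof}

\begin{lemma}\label{lem:dist}
The degrees of the chains joining $x(w)$ to an invariant subvariety $\Omega$ have a least element, which is $\mu_w(\Omega)$.
\end{lemma}

\begin{proof}
Again take $w=1$. Apply Lemma \ref{lem:curve} to a general point of $\Omega$. The limit of this curve under a contracting cocharacter meets $\Omega$ and contains $x(1)$. By Lemma \ref{lem:chain}, there is a chain of degree at most $\mu_1(\Omega)$.

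For the opposite inequality, it is enough to show that
$$
\mu_1(x(v))\leq\mu_1(x(u))+d(u,v)
$$
when $u$ and $v$ are adjacent. Fix $\beta$, put $p=p_{1,\beta}$, and let $y_u$ and $y_v$ be the extremal vectors in $V_\beta$. Up to a scalar, $y_u=e^ky_v$ for a root vector $e$, with $k=d(u,v)_\beta$. Let $j$ be the multiplicity of $p$ at $x(u)$. Expanding $p(\exp(\xi)y_u)$, we find $\xi$ in $u\mathfrak{u}$ with $p(\xi^jy_u)\neq0$. Thus $p(\xi^je^ky_v)\neq0$. An element of $\g$ acts on the homogeneous coordinate ring of $X$ by a derivation, so it lowers multiplicities by at most one. Hence $\mult_{x(v)}p\leq j+k$.
\end{proof}

\begin{remark}
This argument also shows, using the contravariant form, that $\mu_1(x(u))_\beta$ is the degree of the extremal vector $y_u$ in the Poincar\'e--Birkhoff--Witt filtration of $V_\beta$. For semisimple $\g$ these degrees were studied by Cherednik and Feigin \cite{CF}.
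\end{remark}

\section{The Grassmannian and matroids}

On $\Gr(k,n)$ the fixed points are indexed by the subsets $I$ with $k$ elements, and a degree is a single integer. Two subsets are adjacent when they have $k-1$ elements in common, and the degree of a chain is its number of steps.

\begin{lemma}\label{lem:matroid}
If an invariant subvariety $\Omega$ has rank function $\rk$, then $\mu_I(\Omega)=k-\rk(I)$.
\end{lemma}

\begin{proof}
The space of $k$ by $n$ matrices of rank $k$ is smooth over $\Gr(k,n)$, and $p_I$ pulls back to the minor on the columns $I$. The multiplicity of the determinant at a square matrix is the corank of that matrix.
\end{proof}

So \eqref{eq:grass} will follow from Theorem \ref{thm:main}. The fixed points of $\Omega$ are the bases of its matroid. By Lemma \ref{lem:dist}, the value of \eqref{eq:grass} for $r=2$ is the least number of steps from a basis of the first matroid to a basis of the second. This is $k$ minus the largest size of a common independent set. By the matroid intersection theorem \cite{Ed}, it equals
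$$
\max_{A\subset\{1,\ldots,n\}}\bigl(k-\rk_1(A)-\rk_2(A^c)\bigr).
$$
This takes the place of the longest diagonal in the overlap of two Young diagrams, which is the answer in \cite{FW} for Schubert varieties.

\section{The equivariant quantum cohomology of $X$}

We define the quantum product by localization, using finite dimensional quotients of open subsets of $X$, as in \cite{KS}. When $G$ is semisimple, one may take $Z=X$ throughout.

Let $\Theta$ be a finite subset of $W/W_P$ that is closed under going down in the Bruhat order. By Lemma \ref{lem:charts}, the open set $X_\Theta=\bigcup_{w\in\Theta}O(w)$ is stable under $N$. Let $N_m$ be the normal subgroup of $N$ given by the roots of height at most $-m$. For $m$ large and all $w$ in $\Theta$, this group fixes the sections $p_{w,\beta}$, and is a subgroup of finite codimension in $wUw^{-1}$. Then $O(w)\cong N_m\times Z(w)$, where $Z(w)$ is a finite dimensional representation of $T$. The $Z(w)$ glue to a smooth variety $Z=N_m\backslash X_\Theta$, to which the bundles $L_\beta$ descend. The sections $p_w$ define an affine morphism from $Z$ to a projective space, so $Z$ is quasi-projective and $L$ is ample on it. The solvable group $TN/N_m$ acts on $Z$, with one orbit for each element of $\Theta$. We keep the names $x(w)$ and $Y(u)$ for the images in $Z$.

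For $n\geq3$, let $\Mb_n(w,d)$ be the moduli space of $n$-pointed stable maps to $X$ of degree $d$ that send the last marked point to $x(w)$. It has evaluation maps $e_i$ to $X$, and a forgetful map $f$ to $\Mb_{0,n}$. Smoothness and fundamental classes will refer to the moduli stacks, and subvarieties to their coarse spaces.

\begin{lemma}\label{lem:moduli}
For any stable map $\varphi$ to $Z$, the bundle $\varphi^*T_Z$ is generated by its sections. The space $\Mb_{0,n}(Z,d)$ is smooth and quasi-projective, with complete fixed locus. If $\Theta$ contains all chains of degree at most $d$ that start at $w$, then $\Mb_n(w,d)$ is the fiber over $x(w)$ of the smooth map $e_n:\Mb_{0,n}(Z,d)\to Z$.
\end{lemma}

\begin{proof}
The map $X_\Theta\to Z$ is an inverse limit of iterated principal bundles for vector groups. On a nodal curve of genus zero, the ideal sheaf of a marked point has no cohomology. So a stable map to $Z$, or a family of them, lifts uniquely to $X_\Theta$ once a lift of one marked point is chosen. Given a lift, the vector fields on $X$ defined by $\g$ give sections of $\varphi^*T_Z$. They generate it, by Lemma \ref{lem:charts}(i). This implies the assertions of smoothness, and quasi-projectivity follows from that of $Z$; see \cite{FP}.

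A $T$-fixed stable map to $Z$ has a $T$-fixed lift. By the proof of Lemma \ref{lem:chain}, all such maps factor through a finite union of points and projective lines, so the fixed locus is complete. Under the last hypothesis, Lemma \ref{lem:chain} shows that no map in $\Mb_n(w,d)$ meets the complement of $X_\Theta$. The last assertion then follows from the uniqueness of lifts.
\end{proof}

Let $H$ be the ring of all functions from $W/W_P$ to $K$, and let $\delta_w$ be the characteristic function of $w$. By localization, $A_T^*(Z)\otimes K$ is the ring of functions on $\Theta$, so each $a$ in $H$ gives a class on $Z$. On the fixed components of a moduli space where $e_i=x(v)$, the class $e_i^*a$ is the scalar $a(v)$. For a point $\zeta$ of $\Mb_{0,n}$, set
$$
\langle a_1,\ldots,a_{n-1}\rangle_{w,d}
=\int e_1^*a_1\cdots e_{n-1}^*a_{n-1}\cdot f^*[\zeta]\cap[\Mb_n(w,d)] .
$$
The {\bf quantum cohomology ring} is $QH=H[[q]]$, the power series in the variables $q_\beta$, with the $K[[q]]$-bilinear product given by
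$$
(a\star b)(w)=\sum_d q^d\,\langle a,b\rangle_{w,d},\qquad q^d=\prod_\beta q_\beta^{d_\beta} .
$$
This product is commutative and associative, with unit $1$, and
\begin{equation}\label{eq:many}
(a_1\star\cdots\star a_{n-1})(w)=\sum_d q^d\,\langle a_1,\ldots,a_{n-1}\rangle_{w,d}.
\end{equation}
Indeed, for given $w$ and $d$, these assertions involve only the elements reached from $w$ by chains of degree at most $d$. So they can be checked on a single $Z$, where the usual proofs for convex varieties apply \cite{FP}, \cite{Gi}. Those proofs use rational equivalences on $\Mb_{0,n}$, push-forward by the proper gluing maps and the maps that forget a point, and a K\"unneth decomposition of the diagonal. Here the diagonal of $Z$ has class $\sum_{v\in\Theta}[x(v)]\times\delta_v$. For semisimple $G$, the ring $QH$ is the usual equivariant quantum cohomology ring, with scalars extended to $K[[q]]$. We say that $q^d$ {\bf occurs} in an element of $QH$ if its coefficient in $H$ is not zero.

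An invariant subvariety $\Omega$ has a class $[\Omega]$ in $H$. If $\Omega$ is locally defined by finitely many equations, then for large $m$ the set $\Omega\cap X_\Theta$ is the inverse image of a closed subset $\overline\Omega$ of $Z$. We let $[\Omega](w)$ be the restriction of the class of $\overline\Omega$ to $x(w)$. In particular, we have the Schubert classes $\sigma_u=[Y(u)]$. Otherwise $\Omega$ lies in some $X_k$, and for large $\Theta$ and $m$ it maps isomorphically onto a subvariety $\overline\Omega$ of $Z$. In this case we divide the restriction by the product of the weights of $Z(1)$. The result is independent of $m$, because increasing $m$ adds the same weights to every $Z(w)$.

The Weyl group permutes the spaces $\Mb_n(w,d)$. So it acts on $QH$ by ring automorphisms that fix the $q_\beta$, with $(w\cdot a)(v)=w(a(w^{-1}v))$. We have $w\cdot[\Omega]=[w\Omega]$ up to a nonzero scalar in $K$, which comes from the normalization just made.

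Let $\m$ be the ideal generated by the $q_\beta$. The ring $QH$ is $\m$-adically complete, and modulo $\m$ it is $H$. So $\delta_w$ lifts to a unique idempotent $\varepsilon_w$. The summand $\varepsilon_w\star QH$ is complete and is one-dimensional modulo $\m$, so it equals $K[[q]]\,\varepsilon_w$. The {\bf eigenvalues} $\chi_w(a)$ of an element $a$ are defined by
$$
a\star\varepsilon_w=\chi_w(a)\,\varepsilon_w .
$$
Together they give a homomorphism of $K[[q]]$-algebras
\begin{equation}\label{eq:split}
(\chi_w):\ QH\longrightarrow\prod_{w\in W/W_P}K[[q]].
\end{equation}
As a module the right side is also $H[[q]]$, and the map is the identity modulo $\m$. It is therefore an isomorphism.

\section{Transversality and positivity}

In this section the base point is $x(1)$, and we write $\delta=\delta_1$. Given $d$, fix a variety $Z$ that contains all the chains of degree at most $d$ from $1$, as in Lemma \ref{lem:moduli}. For a general point $\zeta$ of $\Mb_{0,n}$, set
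$$
E(u)=e_1^{-1}(Y(u))\cap f^{-1}(\zeta)\ \subset\ \Mb_n(1,d).
$$

\begin{lemma}\label{lem:trans}
Each component of $E(u)$ has codimension $\ell(u)+n-3$, and its general point is a map with domain $\PP^1$. The class $e_1^*\sigma_u\cdot f^*[\zeta]\cap[\Mb_n(1,d)]$ is a combination of the classes of these components, with positive coefficients.
\end{lemma}

\begin{proof}
Since the bundles $\varphi^*T_Z$ are globally generated, the maps whose domains have exactly $j$ nodes form a smooth stratum of codimension $j$. The sections of $\varphi^*T_Z$ given by the Lie algebra of $B$ vanish at the last marked point, so they are tangent vectors to this stratum. The negative root spaces are tangent to the orbits of $N$, and $\g$ spans each tangent space of $Z$. It follows that $e_1$, restricted to the stratum, is transversal to every orbit of $N$. For general $\zeta$, the stratum therefore meets $E(u)$ in a locus of codimension at least $j+\ell(u)+n-3$ in $\Mb_n(1,d)$. On the other hand, every component of $E(u)$ has codimension at most $\ell(u)+n-3$, because $Z\times\Mb_{0,n}$ is smooth. This proves the first assertion. The second is the positivity of the multiplicities in a proper intersection \cite[\S7.1]{Fu}.
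\end{proof}

Let $M^\circ$ be the open subset of $\Mb_n(1,d)$ on which $e_2,\ldots,e_{n-1}$ take values in $O(1)$. Its fixed locus consists of those fixed components of $\Mb_n(1,d)$ on which these maps all equal $x(1)$. Let $\C^*$ act through a contracting cocharacter $\tau$, chosen outside finitely many hyperplanes so that it has the same fixed locus as $T$.

\begin{lemma}\label{lem:nef}
The space $M^\circ$ satisfies the hypothesis of Lemma \textup{\ref{lem:pos}}, and each of its points has a limit in $M^\circ$ as $z\to0$.
\end{lemma}

\begin{proof}
The limits exist by Lemma \ref{lem:limit}, and they lie in $M^\circ$ because $\tau$ contracts $O(1)$ to $x(1)$. Let $S$ be an irreducible closed $\C^*$-invariant subvariety of $M^\circ$, of positive dimension. The coordinates of $O(1)$ have positive weights. If one of them pulls back, by one of $e_2,\ldots,e_{n-1}$, to a nonzero function on $S$, then $(*)$ holds with $a=0$. Otherwise these maps are constant on $S$, with value $x(1)$, so $S$ is closed in $\Mb_n(1,d)$. The stable maps with image in a given $X_k$ form a complete subset. If $S$ lies in one of these subsets, it is complete.

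Suppose finally that it lies in none of them. Let $\pi:\mathcal{C}\to S$ be the family of curves over $S$, obtained from the moduli space with one more marked point. It is proper over $S$, and it maps to $X$. Choose homogeneous coordinates on $\widehat V$ that are weight vectors, and normalize their $\tau$-weights so that $p_1$ has weight $0$. These weights are then nonnegative, and they tend to infinity. By our assumption, there is a component $\mathcal{C}'$ of $\mathcal{C}$ that dominates $S$, on whose general fiber $L$ has degree $b>0$, and on which infinitely many coordinates are not identically zero. Let $h$ be the equivariant first Chern class of $L$, normalized so that the divisor of a coordinate of weight $k$ has class $h+kt$.

Take a coordinate of weight $k$ that is not identically zero on $\mathcal{C}'$. Write its divisor as a sum $\sum D_j$ of irreducible subvarieties, with repetitions allowed. For each $j$, take a coordinate, of weight $k_j\geq0$, that is not identically zero on $D_j$. Then
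$$
\sum_j(h+k_jt)[D_j]=h(h+kt)[\mathcal{C}']+t\sum_jk_j[D_j]
$$
is effective. We have $\pi_*(h[\mathcal{C}'])=b[S]$, and $\pi_*[D_j]=b_j[S]$ with $b_j\geq0$. Pushing forward, we find that
$$
\pi_*\bigl(h^2[\mathcal{C}']\bigr)+\Bigl(kb+\sum_jk_jb_j\Bigr)\,t[S]
$$
is effective. The first term does not depend on $k$, and $k$ can be arbitrarily large. So $(*)$ holds.
\end{proof}

Call an element of $K$ {\bf positive} if it takes a positive value at every contracting cocharacter outside some finite union of hyperplanes. Sums and products of positive elements are positive. Note that the \emph{negative} roots are positive in this sense.

\begin{lemma}\label{lem:schub}
If $d=\mu_1(x(u))$, and $n$ is sufficiently large in terms of $d$, then the invariant $\langle\sigma_u,\delta,\ldots,\delta\rangle_{1,d}$, with $n-2$ copies of $\delta$, is positive.
\end{lemma}

\begin{proof}
The factors $\delta$ select the fixed components that lie in $M^\circ$. By Lemma \ref{lem:trans}, the invariant is a combination with positive coefficients of the integrals $\int[S]$, where $S$ runs over the components of $E(u)\cap M^\circ$. There is at least one such component. To see this, apply Lemma \ref{lem:curve} with $x=x(u)$ and $w=1$, and translate by an element of $U$ so that $\varphi(\infty)=x(1)$. Then choose marked points with modulus $\zeta$, the first at $0$ and the last at $\infty$.

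Embed $Z$ in a projective space by a power of $L$, and let $c$ be the resulting degree of our curves. Two maps of degree $c$ from $\PP^1$ to a projective space that agree at more than $2c$ points are equal. So, for $n-2>2c$, the morphism
$$
(e_2,\ldots,e_{n-1}):\ S\longrightarrow Z(1)^{n-2}
$$
is injective on the dense open subset where the domain is $\PP^1$. By Lemmas \ref{lem:pos} and \ref{lem:nef}, $\vol(S)>0$. For general $\tau$, this number is the value of $\int[S]$ at $\tau$.
\end{proof}

\begin{remark}
Take the affine group of type $A_1^{(1)}$, with $P=B$, $u=s_0s_1$, $d=(1,1)$, and $n=3$. Then $E(u)\cap M^\circ$ is a smooth surface with one fixed point, whose domain has two nodes. Smoothing them gives the tangent weights $-\alpha_0$ and $-\alpha_0-\alpha_1$. So $\langle\sigma_u,\delta\rangle_{1,d}=1/\bigl(\alpha_0(\alpha_0+\alpha_1)\bigr)$. The pole along the imaginary root reflects the fact that $E(u)$ is not complete, even in the minimal degree.
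\end{remark}

\section{The Theorem}

We first determine the lowest term of every eigenvalue.

\begin{theorem}\label{thm:eigen}
For any invariant subvariety $\Omega$ of $X$, and any $w$ in $W/W_P$, the series $\chi_w([\Omega])$ is the product of $q^{\mu_w(\Omega)}$ and a unit of $K[[q]]$.
\end{theorem}

\begin{proof}
Using the action of $W$, we may assume $w=1$. Let $Nx(u)$ be the orbit that contains a general point of $\Omega$. Then $\Omega\subset Y(u)$, and $x(u)$ lies in $\Omega$, being a limit of such points under $T$. Put $\mu=\mu_1(\Omega)=\mu_1(x(u))$.

For $v\neq1$, the eigenvalue $\chi_v(\delta)$ lies in $\m$. So \eqref{eq:split} shows that $\delta^{\star k}\equiv\chi_1(\delta)^k\varepsilon_1$ modulo $\m^k$. By \eqref{eq:many}, with $k=n-2$ copies of $\delta$,
\begin{equation}\label{eq:cong}
\sum_dq^d\,\langle[\Omega],\delta,\ldots,\delta\rangle_{1,d}
\ \equiv\ \chi_1([\Omega])\cdot\chi_1(\delta)^k\,\varepsilon_1(1)\pmod{\m^k}.
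\end{equation}
The series $\chi_1(\delta)^k\varepsilon_1(1)$ has constant term $1$. A term on the left vanishes unless some stable map of degree $d$ meets both $x(1)$ and $\Omega$. By Lemmas \ref{lem:chain} and \ref{lem:dist}, this requires $d\geq\mu$. Since $k$ is arbitrary, $\chi_1([\Omega])$ is divisible by $q^\mu$. For large $k$, its coefficient of $q^\mu$ is
\begin{equation}\label{eq:lead}
\langle[\Omega],\delta,\ldots,\delta\rangle_{1,\mu},
\end{equation}
and it remains to show that this is not zero.

Choose $Z$ large enough to contain $x(u)$, to compute \eqref{eq:lead}, and to define $\overline\Omega$. We use Graham's theorem \cite[Theorem 3.2]{Gr}. It says that if a connected solvable group with maximal torus $T$ acts on a variety, then the class of any $T$-stable subvariety is a combination of classes of subvarieties stable under the whole group. The coefficients are polynomials, with nonnegative coefficients, in the weights of the unipotent radical. For the group $TN/N_m$ acting on $Z$, this gives
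$$
[\overline\Omega]=\sum_{v\in\Theta}c_v\,\sigma_v ,
$$
where each $c_v$ is zero or positive.

Now $\sigma_v$ is supported on the elements $\succeq v$, with $\sigma_v(v)\neq0$, and $[\overline\Omega]$ is supported on the elements $\succeq u$. So $c_v=0$ unless $v\succeq u$. Moreover $c_u\neq0$, because the restriction of $[\overline\Omega]$ to $x(u)$ is not zero. The latter follows from Lemma \ref{lem:pos}, applied to $\overline\Omega\cap Z(u)$ and a general cocharacter with positive weights on $Z(u)$.

Up to a nonzero scalar, \eqref{eq:lead} is therefore
$$
\sum_{v\succeq u}c_v\,\langle\sigma_v,\delta,\ldots,\delta\rangle_{1,\mu}.
$$
For each $v$ in this sum, $\mu_1(x(v))\geq\mu$. If these two degrees differ, the invariant vanishes, as above. If they are equal, it is positive for large $k$, by Lemma \ref{lem:schub}. So every term is zero or positive, and the term with $v=u$ is positive.
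\end{proof}

\begin{theorem}\label{thm:main}
Let $\Omega_1,\ldots,\Omega_r$ be invariant subvarieties of $X$. For any degree $d$, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] Some $q^c$ with $c\leq d$ occurs in $[\Omega_1]\star\cdots\star[\Omega_r]$.
\item[(2)] There are chains joining a single fixed point to each of $\Omega_1,\ldots,\Omega_r$, whose degrees add up to at most $d$.
\item[(3)] For some $w$ in $W/W_P$, $\ \mu_w(\Omega_1)+\cdots+\mu_w(\Omega_r)\leq d$.
\end{enumerate}
In particular, the product is never zero.
\end{theorem}

\begin{proof}
(1) $\Leftrightarrow$ (3). Let $J$ be the ideal of $K[[q]]$ generated by the powers $q_\beta^{d_\beta+1}$. Condition (1) says that the product is not in $J\cdot QH$. By \eqref{eq:split}, this means that $\prod_j\chi_w([\Omega_j])$ is not in $J$, for some $w$. By Theorem \ref{thm:eigen}, this series is a unit times the monomial with exponent $\sum_j\mu_w(\Omega_j)$.

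(2) $\Leftrightarrow$ (3). This is Lemma \ref{lem:dist}.
\end{proof}

\section{Two opposite Schubert varieties}

For opposite Schubert varieties the minimal degree is unique, and it is attained by an irreducible curve.

\begin{theorem}\label{thm:two}
For $u$ and $v$ in $W/W_P$, and any degree $d$, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] Some $q^c$ with $c\leq d$ occurs in $\sigma_u\star[X(v)]$.
\item[(2)] A chain of degree at most $d$ joins $Y(u)$ to $X(v)$.
\item[(3)] The image of some morphism $\PP^1\to X$ of degree at most $d$ meets both $Y(u)$ and $X(v)$.
\item[(4)] For every $\beta$ in $\Delta'$, the coordinate $p_{v,\beta}$ vanishes along $Y(u)$ to order at most $d_\beta$.
\end{enumerate}
Thus $q^{\mu_v(Y(u))}$ occurs in the product, and divides every monomial that occurs.
\end{theorem}

\begin{proof}
(1) $\Leftrightarrow$ (2) is the case $r=2$ of Theorem \ref{thm:main}, and (3) $\Rightarrow$ (2) is Lemma \ref{lem:chain}.

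(4) $\Rightarrow$ (3). Lemma \ref{lem:curve} gives a curve of degree $\mu_v(Y(u))$ that passes through a general point of $Y(u)$ and meets $O(v)$. By Lemma \ref{lem:charts}(ii), a translate of it by an element of $N$ meets $X(v)$. This translate still meets $Y(u)$.

(2) $\Rightarrow$ (4). The chain ends at some $v'\preceq v$, and its degree is at least $\mu_{v'}(Y(u))$, by Lemma \ref{lem:dist}. So it suffices to show that $\mu_{v'}(Y(u))\geq\mu_v(Y(u))$. We may assume that $v=s_\alpha v'$ for a positive real root $\alpha$. Up to a scalar, $p_{v',\beta}$ is then obtained from $p_{v,\beta}$ by applying a power of a root vector for $-\alpha$. Since $N$ preserves $Y(u)$, this cannot lower the order of vanishing along $Y(u)$.
\end{proof}

Suppose that $G$ is semisimple. By \cite[Lemma 7.3]{FW}, the coefficient of $q^c$ in $\sigma_u\star[X(v)]$ is the class of an effective $T$-invariant cycle on $X$. Such a class vanishes, in equivariant or in ordinary cohomology, only when the cycle is zero. So the same degrees occur in the two products. Since $[X(v)]=\sigma_{w_ov}$ in ordinary cohomology, with $w_o$ the longest element of $W$, the equivalence of (1), (2), and (3) becomes \cite[Theorem 9.1]{FW}. Condition (4) then recovers the uniqueness proved in \cite{Po2} and \cite{BCLM}, and gives the value of the minimal degree.

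\begin{thebibliography}{99}

\bibitem{Bra} A. Braverman, \emph{Instanton counting via affine Lie algebras I}, Algebraic structures and moduli spaces, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004.

\bibitem{Bri} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{BCMP} A. Buch, P.-E. Chaput, L. Mihalcea, and N. Perrin, \emph{Positivity of minuscule quantum $K$-theory}, arXiv:2205.08630.

\bibitem{BCLM} A. Buch, S. Chung, C. Li, and L. Mihalcea, \emph{Euler characteristics in the quantum $K$-theory of flag varieties}, arXiv:1903.02215.

\bibitem{CF} I. Cherednik and E. Feigin, \emph{Extremal part of the PBW-filtration and $E$-polynomials}, arXiv:1306.3146.

\bibitem{EG1} D. Edidin and W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998), 619--636.

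\bibitem{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial structures and their applications, Gordon and Breach, 1970, 69--87.

\bibitem{FM} M. Finkelberg and I. Mirkovi\'c, \emph{Semi-infinite flags I}, Amer. Math. Soc. Transl. Ser. 2 \textbf{194} (1999), 81--112.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

\bibitem{FW} W. Fulton and C. Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. \textbf{13} (2004), 641--661; arXiv:math/0112183.

\bibitem{GGG} J. Gao, S. Gao, and Y. Gao, \emph{Quantum Bruhat graphs and tilted Richardson varieties}, arXiv:2309.01309; \emph{Tilted Richardson varieties}, arXiv:2602.05326.

\bibitem{Gi} A. Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), 613--663.

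\bibitem{Gr} W. Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001), 599--614.

\bibitem{HY} X. He and Q. Yu, \emph{Affine realization of tilted Richardson varieties}, arXiv:2610.14991.

\bibitem{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{Kas} M. Kashiwara, \emph{The flag manifold of Kac--Moody Lie algebra}, Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 161--190.

\bibitem{KS} M. Kashiwara and M. Shimozono, \emph{Equivariant $K$-theory of affine flag manifolds and affine Grothendieck polynomials}, Duke Math. J. \textbf{148} (2009), 501--538.

\bibitem{Kat} S. Kato, \emph{Frobenius splitting of thick flag manifolds of Kac--Moody algebras}, arXiv:1707.03773.

\bibitem{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

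\bibitem{MM} A.-L. Mare and L. Mihalcea, \emph{An affine quantum cohomology ring for flag manifolds and the periodic Toda lattice}, arXiv:1409.3587.

\bibitem{Po1} A. Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. \textbf{128} (2005), 473--509.

\bibitem{Po2} A. Postnikov, \emph{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. \textbf{133} (2005), 699--709.

\bibitem{Sh} R. Shifler, \emph{Minimum quantum degrees with Maya diagrams}, arXiv:2201.03124.

\bibitem{SW} R. Shifler and C. Withrow, \emph{Minimum quantum degrees for isotropic Grassmannians in types B and C}, arXiv:2004.00084.

\end{thebibliography}

\end{document}
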